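\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newcommand{\cO}{\mathcal O}\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\tX}{\widetilde X}\newcommand{\ep}{\epsilon}
\newcommand{\frd}{\mathfrak d}\newcommand{\hh}{\mathfrak h}
\newcommand{\sw}{\mathfrak{sw}}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cod}{cod}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\title[A stable Casson--Walker bound]{A stable Casson--Walker bound for normal surface singularities}
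\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be any complex normal surface singularity whose link $M$ is a rational homology sphere. Let $B$ be a Weil divisor and $C$ an irreducible curve on $X$. We show that, for all but finitely many $n$, the Riemann--Roch correction terms of $B+nC$, summed over the torsion classes, are bounded by minus the Casson--Walker invariant of $M$. When $M$ is an integral homology sphere, it follows that the N\'emethi--Nicolaescu bound for the geometric genus holds on the cyclic covers of $X$ branched along $C$, in all large degrees prime to a fixed integer. We also show that a negative definite plumbed rational homology sphere is an $L$--space exactly when its reduced Floer homology has Euler characteristic zero. Finally, we construct Gorenstein germs which satisfy the identity of the Casson Invariant Conjecture and are not of splice type.
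\end{abstract}

\maketitle

\section{Introduction}

\subsection{} This article asks how far the Seiberg--Witten invariants of the link control an \emph{arbitrary} analytic structure on a surface singularity.

Let $(X,o)$ be a complex normal surface singularity whose link $M$ is a rational homology sphere, and set $H=H_1(M,\Z)$. Fix a good resolution $\tX$, with exceptional curve $E$, vertex set $\cV$ and canonical class $K$. We use the signs of \cite{LN}, so that the Seiberg--Witten invariants $\sw_\sigma(M)$ add up to the Casson--Walker invariant $\lambda(M)$. N\'emethi and Nicolaescu \cite{NN} conjectured that
\begin{equation}\label{eq:NN}
p_g(X)\leq -\sw_{\sigma_{can}}(M)-\frac{K^2+|\cV|}{8},
\end{equation}
with equality for $\Q$--Gorenstein germs. A version for every $spin^c$--structure appears in \cite{Line}. For complete intersections with $H=0$, the equality is the Casson Invariant Conjecture of Neumann and Wahl \cite{NW90}.

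The inequality holds for almost rational graphs \cite{N05}. Equality holds for splice quotients \cite{NO,BN} and for Newton nondegenerate hypersurfaces \cite{Si}. On the other hand, (\ref{eq:NN}) fails for some superisolated germs, for instance with $H=\Z_5$ \cite{LMN}. These examples leave two questions open: whether (\ref{eq:NN}) holds when $H=0$, and, more generally, whether it holds after summation over the $spin^c$--structures. The positive results just listed restrict either the graph or the analytic type. We prove a stable form of both statements, with neither restriction.

\subsection{} For a line bundle $\cM$ on $\tX$ put
\begin{equation}\label{eq:A}
\begin{split}
\cod(\cM)&=\dim H^0(\tX\setminus E,\cM)/H^0(\tX,\cM),\\
A(\cM)&=h^1(\cM)+\cod(\cM)+\frac{(K-2c_1(\cM))^2+|\cV|}{8}.
\end{split}
\end{equation}
This is a normalization of the local Riemann--Roch correction term, cf.\ \cite{Wa}. It is a function on the divisor class group $\Cl(X)$, whose torsion subgroup is $H$. In this notation (\ref{eq:NN}) reads $A(0)\leq-\sw_{\sigma_{can}}(M)$, and its summed version reads $\sum_{h\in H}A(h)\leq-\lambda(M)$.

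Call a nonzero effective Weil divisor \emph{concentrated} if its strict transform on some good resolution meets only one exceptional component. Every irreducible curve is concentrated.

\begin{main}\label{A}
Let $X$ be any normal surface singularity with rational homology sphere link. Let $B$ be a Weil divisor and $C$ a concentrated divisor. Then, for all but finitely many $n\in\Z$, the sum below is independent of $n$ and
$$\sum_{h\in H}A(B+nC+h)\leq-\lambda(M).$$
If $B=0$ and $C$ is not $\Q$--Cartier, the inequality is strict.
\end{main}

The bound is attained by splice quotients, with $B=0$ and $C$ an end curve \cite{BN}. It does not hold term by term: take a generic hyperplane section of one of the examples of \cite{LMN}.

When $H=0$, we denote the defect of (\ref{eq:NN}) by
$$\frd(X)=-\lambda(M)-\frac{K^2+|\cV|}{8}-p_g(X).$$

\begin{main}\label{B}
Let $X$ be any normal surface singularity with integral homology sphere link, and $C\subset X$ any irreducible curve. Let $X_n$ be the normal cyclic cover of degree $n$ branched along $C$. There is an integer $N\geq1$ such that, for $n$ prime to $N$, the link of $X_n$ is an integral homology sphere and the following hold.

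(a) If $C$ is principal, then $\frd(X_n)=n\cdot\frd(X)\geq0$.

(b) Otherwise $\frd(X_n)=cn+O(1)$ for an integer $c\geq1$.

\noindent In particular, $X_n$ satisfies (\ref{eq:NN}) for all large $n$ prime to $N$.
\end{main}

Thus every singularity with integral homology sphere link is a cyclic quotient of another such singularity which satisfies (\ref{eq:NN}).

It is also predicted in \cite{NN} that the normalized Seiberg--Witten invariant is non--negative and detects rationality. The next theorem is a statement of this kind which holds for every graph.

\begin{main}\label{C}
If $M$ is given by a negative definite plumbing tree of spheres, then its reduced lattice cohomology satisfies
$$\sum_{\sigma\in{\rm Spin}^c(M)}\ \sum_q(-1)^q\rank\mathbb H^q_{red}(M,\sigma)\geq0,$$
with equality if and only if the graph is rational. Hence $M$ is an $L$--space if and only if $HF_{red}(M)$ has Euler characteristic zero.
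\end{main}

Finally, the Casson identity does not force splice type, even for Gorenstein germs.

\begin{main}\label{D}
For every odd $r\geq3$ there is a Gorenstein singularity with $H=0$, $\lambda(M)=-r$ and $\frd(X)=0$, whose graph violates the semigroup condition of \cite{NW05}.
\end{main}

\subsection{} We do \emph{not} prove (\ref{eq:NN}) for every germ with $H=0$. Theorem \ref{A} applies to $n=0$ when $C$ can be chosen $\Q$--Cartier. Otherwise, for $B=0$, the sum jumps upwards at $n=0$, and our argument does not bound the jump.

\subsection{} In \cite{LN}, L\'aszl\'o and N\'emethi identify the Seiberg--Witten invariants with the third coefficients of Ehrhart polynomials attached to the topological series $Z(\mathbf t)$. After summation over $H$ and reduction to one variable, this information sits in the third Laurent coefficient of the series at $1$. The analytic Poincar\'e series usually differs from $Z$. We show that, after a general twist along $C$, the two series have the same first two Laurent coefficients, while their third coefficients satisfy an inequality. The twist is what makes an induction on the graph possible. It allows us to treat an exceptional curve as if it were a Cartier divisor on the adjacent smaller singularities.

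Several ingredients come from earlier work. The deletion of a vertex follows Okuma \cite{Ok} and Braun--N\'emethi \cite{BN}. Value semigroups of curves were used to compute $p_g$ by Neumann and Wahl \cite{NW05}. The use of one--parameter subgroups of the Picard group goes back to Cutkosky--Srinivas \cite{CS}; see also \cite{CHR}. Section \ref{s:Pl} is a variant of the Pl\"ucker argument of Eisenbud and Harris for cuspidal curves \cite{EH}. The determinant used there is a polynomial theta (or tau) function, and degree estimates of this kind are known, see \cite{Wil,ACL}. Theorem \ref{D} uses the dihedral quasi--invariants of \cite{FV}.

\subsection{} The remaining sections are as follows.

2. \ Line bundles on a resolution

3. \ A Pl\"ucker inequality on the projective line

4. \ The series associated with a vertex

5. \ The comparison theorem

6. \ Cyclic covers

7. \ The Euler characteristic of lattice cohomology

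8. \ Equality beyond splice type

\section{Line bundles on a resolution}

\subsection{Notation} Throughout, $\tX$ is a germ along $E=\cup_vE_v\neq\emptyset$, and $X$ is allowed to be smooth. The dual graph $\Gamma$ is a tree of rational curves. We write $e_v=E_v^2$, and $\delta_v$ for the valency of $v$. Let $L$ be the lattice of cycles and $L'\supset L$ its dual, so that $H=L'/L$. The basis $E_v^*$ of $L'$ is defined by $(E_v^*,E_v)=-1$ and $(E_v^*,E_u)=0$ for $u\ne v$. The $E_v$--coefficient of $l'\in L'$ is denoted by $l'_v$, and $m_{uv}=(E_u^*)_v=-(E_u^*,E_v^*)>0$. One has (see \cite{NN,BN})
\begin{align}
-24\,\lambda(M)/|H|&=\textstyle\sum_u(e_u+3)+\sum_u(\delta_u-2)m_{uu},\label{eq:lam}\\
K^2+|\cV|&=\textstyle\sum_u(e_u+3)+2+(K+E)^2,\label{eq:K2}
\end{align}
where $K+E=\sum_u(2-\delta_u)E_u^*$.

The first Chern class maps $\Pic(\tX)$ onto $L'$. Its kernel $\Pic^0(\tX)=H^1(\cO_{\tX})$ is a vector space. So $\Pic(\tX)$ is torsion free, and $\cP^t$ is defined for $\cP\in\Pic^0(\tX)$ and $t\in\C$. The map $l\mapsto\cO(l)$ extends uniquely to a homomorphism $L'\to\Pic(\tX)$ which splits $c_1$ \cite{Line}. We write $\cM(l')=\cM\otimes\cO(l')$. In this way
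$$\Cl(X)=\Pic(\tX)/L=H\oplus\Pic^0(\tX).$$

Sections over $\tX\setminus E$ are meromorphic along $E$, and $\cod(\cM)$ is finite. We use three standard vanishing statements, cf.\ \cite{La}:

(V1) \ $H^1(\cM)=0$ if $(c_1(\cM)-K,E_u)\geq0$ for all $u$;

(V2) \ $\cod(\cM)=0$ if $(c_1(\cM),E_u)\leq0$ for all $u$;

(V3) \ $H^0(\cO_l(l))=0$ for every cycle $l>0$.

\subsection{The correction term} Replacing $\cM$ by $\cM(l)$, with $l\in L$ effective, lowers $h^1+\cod$ by $\chi(\cM(l)|_l)=(l,l+2c_1(\cM)-K)/2$. It raises the last term of (\ref{eq:A}) by the same amount. Hence $A$ descends to $\Cl(X)$. It is unchanged by pull--back under a blow--up. For $\cL\in\Pic^0(\tX)$ define
\begin{equation}
\frd(\cL)=-\frac{1}{|H|}\Big(\lambda(M)+\sum_{[l']\in H}A(\cL(-l'))\Big).
\end{equation}
If $H=0$, this is an integer, and $\frd(\cO)=\frd(X)$ by (V2).

\begin{lemma}\label{lem:gen}
Let $\cM\in\Pic(\tX)$ and $\cP\in\Pic^0(\tX)$. The numbers $h^1$, $A$ and $\cod$ of $\cM\otimes\cP^t$ are constant for $t$ outside a finite subset of $\C$. For $h^1$ and $A$ this generic value is the minimal one.
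\end{lemma}

\begin{proof}
By (V1), $h^1$ can be computed on a cycle $Z$ which depends only on $c_1(\cM)$. As $H^1(\cO_E)=0$, the bundle $\cP|_Z$ is given by the exponential of a nilpotent cocycle. So the bundles $\cP^t|_Z$ form an algebraic family on the projective scheme $Z$, and semicontinuity applies to $h^1$. For $A$, twist $\cM$ by a cycle so that (V2) holds. The claim for $\cod$ then follows from (\ref{eq:A}).
\end{proof}

\section{A Pl\"ucker inequality on the projective line}\label{s:Pl}

\subsection{A relation between series} Our series in $z$ will be rational functions of a root of $z$. Substituting $z=e^{-\ep}$ turns them into meromorphic germs at $\ep=0$, all with positive leading coefficient. We write
$$F\preceq G\quad\text{if}\quad F/G=1-c\,\ep^2+O(\ep^3)\ \text{ for some } c\geq0.$$
This relation is transitive. It is preserved by products, by substitutions $z\mapsto z^m$ with $m>0$, and by sums of series with the same pole order. If $G$ has a double pole and $G-F$ is a finite sum with non--negative coefficients, then $F\preceq G$.

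\subsection{The inequality} Fix distinct points $q_1,\dots,q_\delta$ on the affine line with coordinate $u$. For each $i$, fix a unit $\eta_i\in\cO_{q_i}$ and a subspace $W_i\subset\cO_{q_i}$ which contains all germs of sufficiently high order. Let $\Sigma_i\subset\Z_{\geq0}$ be the set of orders of the nonzero elements of $W_i$. For $j\geq0$ set
$$F_j=\{f\in\C[u]\,:\,\deg f\leq j,\ f\in\eta_i^jW_i\text{ for all }i\}.$$

\begin{proposition}\label{pr:Pl}
$\displaystyle\ \sum_{j\geq0}\dim F_j\cdot z^j\ \preceq\ (1-z)^{\delta-2}\prod_{i=1}^\delta\ \sum_{k\in\Sigma_i}z^k.$
\end{proposition}

\begin{proof}
Let $g_i$ be the number of gaps of $\Sigma_i$, and $g=\sum_ig_i$. Let $\omega_i$ be the sum of the gaps of $\Sigma_i$ minus $\binom{g_i}2$. Then
$$(1-z)\sum_{k\in\Sigma_i}z^k=z^{g_i}\big(1+\omega_i\ep^2+O(\ep^3)\big).$$
Write $\dim F_j=\max(0,j+1-g)+a_j$, with $a_j\geq0$. The left hand side of the proposition is $z^g/(1-z)^2+\sum_ja_jz^j$. So we must prove
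\begin{equation}\label{eq:Pl}
\textstyle\sum_ja_j\leq\sum_i\omega_i.
\end{equation}
This is clear if $g=0$, so assume $g>0$.

Choose a further point $p\in\C$. Let $\Pi_j$ be the space of polynomials of degree $\leq j$ in $(u-p)^{-1}$. Near $q_i$ write $(u-p)/\eta_i=c_ie^{\phi_i}$, with $c_i\in\C^*$ and $\phi_i(q_i)=0$. For $\tau\in\C$ consider
$$\Theta(\tau):\Pi_{g-1}\to\textstyle\bigoplus_i\cO_{q_i}/W_i,\qquad f\mapsto(fe^{\tau\phi_i})_i.$$
This is a $g\times g$ matrix of polynomials in $\tau$. Let $\theta(\tau)$ be its determinant.

Division by $(u-p)^j$ identifies $F_j$ with the kernel of $f\mapsto(fe^{j\phi_i})_i$ on $\Pi_j$. If $j\leq g-1$, this kernel lies in $\ker\Theta(j)$. If $j\geq g-1$, then $a_j$ is the dimension of the cokernel, which is a quotient of the cokernel of $\Theta(j)$. In both cases
$$a_j\leq{\rm corank}\,\Theta(j)\leq\ord_{\tau=j}\theta.$$
Hence (\ref{eq:Pl}) follows from the next two claims.

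\emph{Claim 1: $\theta(-1)\ne0$ for general $p$.} The kernel of $\Theta(-1)$ is isomorphic to the space of those combinations of $(u-p)^{-1},\dots,(u-p)^{-g}$ which lie in every $\eta_i^{-1}W_i$. A linear form on $\cO_{q_i}/\eta_i^{-1}W_i$ can be written as $f\mapsto{\rm Res}_{q_i}f\psi\,du$, where $\psi$ is a polynomial in $(u-q_i)^{-1}$ without constant term. Bases of these forms give linearly independent rational functions $\psi_1,\dots,\psi_g$, which do not depend on $p$. By the residue theorem, the form given by $\psi$ takes the value $-\psi^{(k)}(p)/k!$ on $(u-p)^{-k-1}$. So $\theta(-1)\neq0$ whenever the Wronskian of $\psi_1,\dots,\psi_g$ is nonzero at $p$.

\emph{Claim 2: $\deg\theta\leq\sum_i\omega_i$.} The dual of $\cO_{q_i}/W_i$ has a basis $\{\ell_\gamma\}$ indexed by the gaps, where $\ell_\gamma$ involves only Taylor coefficients of order $\leq\gamma$. By Laplace expansion, $\theta$ is a linear combination of products over $i$ of minors
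$$\det\big(\ell_\gamma(f_be^{\tau\phi_i})\big)_{\gamma,\,0\leq b<g_i},\qquad f_b\in\Pi_{g-1}.$$
In each minor, constant column operations arrange that $\ord_{q_i}f_b\geq b$. The entry $(\gamma,b)$ then has degree at most $\gamma-b$ in $\tau$, and it vanishes if $\gamma<b$. So the minor has degree at most $\omega_i$.
\end{proof}

\section{The series associated with a vertex}

\subsection{Deleting a vertex} Fix $v\in\cV$ and put $m=m_{vv}$, $\delta=\delta_v$. Let $\Gamma_1,\dots,\Gamma_\delta$ be the components of $\Gamma\setminus v$, and $w_i\in\Gamma_i$ the neighbour of $v$. Let $\tX_i$ be the germ of $\tX$ along the curves of $\Gamma_i$. We mark its invariants by an index $i$, and write $m_i=m^i_{w_iw_i}$. Let $C_i\subset\tX_i$ be the germ of $E_v$ at the point $q_i=E_v\cap E_{w_i}$.

Let $R_i:L'\to L'_i$ be the restriction. Intersecting with the curves $E_u$, $u\neq v$, and comparing $E_v$--coefficients, one finds
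$$E_v^*=m\Big(E_v+\sum_iE^*_{w_i,i}\Big),\qquad l'=\sum_iR_il'+\frac{l'_v}{m}E_v^*.$$
The second sum is orthogonal. Therefore
\begin{equation}\label{eq:orth}
m_{uv}=m\cdot m^i_{uw_i}\ \ (u\in\Gamma_i),\qquad (l')^2=\sum_i(R_il')^2-\frac{(l'_v)^2}{m}.
\end{equation}
Set $\cP_i=\cO(-C_i)\otimes\cO(-E^*_{w_i,i})\in\Pic^0(\tX_i)$. Then
\begin{equation}\label{eq:res}
\cO(-l')|_{\tX_i}=\cO(-R_il')\otimes\cP_i^{\,l'_v}.
\end{equation}
Indeed, both sides are homomorphisms from $L'$ to a torsion free group, and they agree on every $E_u$.

\begin{lemma}\label{lem:van}
Fix $l'\in L'$. There is an effective cycle $Z$ with $Z_v=0$ such that, for $j\gg0$ and for every $\cM$ with $c_1(\cM)=-l'-jE_v^*$,
$$H^1(\tX,\cM(-Z))=0\quad\text{and}\quad H^1(\tX,\cM)\xrightarrow{\ \sim\ }\textstyle\bigoplus_iH^1(\tX_i,\cM).$$
\end{lemma}

\begin{proof}
Choose $Z$ with $(-l'-Z-K,E_u)\geq0$ for all $u\neq v$. For large $j$, (V1) applies to $\cM(-Z)$ on $\tX$ and on every $\tX_i$. Both sides of the restriction map are then $H^1(Z,\cM)$.
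\end{proof}

\subsection{Admissible directions} We call $\cP\in\Pic^0(\tX)$ \emph{admissible at $v$} if
$$\cN:=\cO(-E_v^*)\otimes\cP^{-1}$$
is trivial on every $\tX_i$. By (\ref{eq:res}), this means that $\cP|_{\tX_i}=\cP_i^m$ for all $i$. The bundle $\cN$ has degree one on $E_v$.

Suppose that a divisor $C>0$ without exceptional components meets only $E_v$, and let $k=(C,E_v)$. Then
\begin{equation}\label{eq:PC}
\cP_C:=\big(\cO(-C)\otimes\cO(-kE_v^*)\big)^{1/k}
\end{equation}
is admissible at $v$, since in this case $\cN^k=\cO(C)$. In particular, $\cP_i$ is admissible at $w_i$ on $\tX_i$.

From now on we fix $\cL\in\Pic^0(\tX)$ and an admissible $\cP$, and we put $\cL_t=\cL\otimes\cP^t$. The restricted family $\cL_t|_{\tX_i}=\cL|_{\tX_i}\otimes\cP_i^{mt}$ is of the same kind, up to rescaling $t$.

Only countably many functions of the type in Lemma \ref{lem:gen} will occur, on $\tX$, on the $\tX_i$ and on their blow--ups. We call $t$ \emph{general} if all of them take their generic values at every point of $t+\Q$. This excludes only countably many $t$. We denote the generic values of $\frd(\cL_t)$ and $\frd(\cL_t|_{\tX_i})$ by $\frd_{gen}$ and $\frd_{gen,i}$.

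\subsection{The analytic and the topological series} Let $G=L'/\langle E_u:u\neq v\rangle$, with the homomorphism $x(l')=l'_v$ to $\Q$. The restrictions give an exact sequence
$$0\to\Z E_v^*\to G\to\textstyle\prod_iH_i\to0.$$
Represent each $h_i\in H_i$ by an element $l_{h_i}=\sum_{u\in\Gamma_i}c_uE^*_{u,i}$ with all $c_u\leq0$. For $\mathbf h=(h_i)_i$ put $l_{\mathbf h}=\sum_{u\neq v}c_uE_u^*$. Then the elements
\begin{equation}\label{eq:rep}
l'=l_{\mathbf h}+jE_v^*\quad(j\in\Z),\qquad\text{with}\quad x(l')=m\Big(j+\sum_i(l_{h_i})_{w_i}\Big),
\end{equation}
represent each element of $G$ exactly once.

Let $\hh(l')$ be the codimension in $H^0(\tX\setminus E,\cL_t(-l'))$ of the sections which have no pole along $E_v$. It depends only on the class of $l'$ in $G$, and it vanishes for $x(l')\ll0$. If $(l',E_u)\geq0$ for all $u\ne v$, then (V2) on the $\tX_i$ shows that $\hh(l')=\cod(\cL_t(-l'))$. This applies to the representatives (\ref{eq:rep}), and to their translates by $E_v$. In particular, $\hh$ is the same function for all general $t$. For such $t$ define
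\begin{align*}
P_v(z)&=\sum_{l'\in G}p(l')z^{x(l')},\qquad p(l')=\hh(l'+E_v)-\hh(l'),\\
Z_v(z)&=\prod_{u\in\cV}(1-z^{m_{uv}})^{\delta_u-2}.
\end{align*}
The second series is the series $Z(\mathbf t)$ of \cite{LN}, reduced to the variable of $v$. By (\ref{eq:orth}),
\begin{equation}\label{eq:Zrec}
Z_v(z)=(1-y)^{\delta-2}\prod_i(1-y^{m_i})Z^i_{w_i}(y),\qquad y=z^m.
\end{equation}

\begin{proposition}\label{pr:exp}
Let $b(F)$ denote the coefficient of $\ep^2$ in $\log(\ep^2F)$. Then
$$b(Z_v)-b(P_v)=m\Big(\frd_{gen}-\sum_i\frd_{gen,i}\Big).$$
\end{proposition}

\begin{proof}
Take $l'$ as in (\ref{eq:rep}) with $x=x(l')\gg0$, and set $\cM=\cL_t(-l')$. We have $\cod(\cM|_{\tX_i})=0$, and $h^1(\cM)=\sum_ih^1(\cM|_{\tX_i})$ by Lemma \ref{lem:van}. Apply (\ref{eq:orth}) to $K+2l'$, and put $\kappa=K_v/2$. This gives
$$\hh(l')=\frac{(x+\kappa)^2}{2m}-\frac18+\varphi(l'),\qquad\varphi(l')=A(\cM)-\sum_iA(\cM|_{\tX_i}).$$
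Since $t$ is general, (\ref{eq:res}) shows that $A(\cM|_{\tX_i})$ depends only on $h_i$. So $\varphi$ factors through a finite quotient of $G$. As $G$ maps onto $H$ and onto each $H_i$, the mean value of $\varphi$ is
$$\bar\varphi=\mu-\frd_{gen}+\sum_i\frd_{gen,i},\qquad\text{where}\quad\mu=-\frac{\lambda(M)}{|H|}+\sum_i\frac{\lambda(M_i)}{|H_i|}.$$

Exactly $|H|$ elements of $G$ have $0\le x<1$. Hence the polar part of $\sum_{x\geq0}\varphi\,e^{-\ep x}$ is $|H|\bar\varphi/\ep$. Differentiating the same statement for the constant function $1$ shows that the polar part of $\sum_{x\geq0}x^ke^{-\ep x}$ is $|H|\,k!/\ep^{k+1}$. Therefore
$$\sum_{l'\in G}\hh(l')z^{x(l')}=\frac{|H|\,e^{\kappa\ep}}{m\,\ep^3}\Big(1+m\big(\bar\varphi-\tfrac18\big)\ep^2+O(\ep^3)\Big).$$
Multiplying by $z^{-1}-1=\ep\exp(\ep/2+\ep^2/24+\cdots)$ gives $P_v$. Thus
$$b(P_v)=m\big(\bar\varphi-\tfrac18\big)+\tfrac1{24}.$$

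On the other hand, $24\,b(Z_v)=\sum_u(\delta_u-2)m_{uv}^2$. Applying (\ref{eq:orth}) to $E_u^*$ and to $E_v$ gives $m_{uu}=m^i_{uu}+m_{uv}^2/m$ and $e_v+\sum_im_i=-1/m$. Inserting these in (\ref{eq:lam}), as in \cite{BN}, we get $24\mu=3-1/m+24\,b(Z_v)/m$. So $b(Z_v)=m(\mu-\frac18)+\frac1{24}$, and the claim follows.
\end{proof}

\subsection{Restriction to a transversal curve}\label{ss:S} In this subsection $C$ is a smooth curve germ, transversal to $E_v$ at a smooth point $q$ of $E$, and $\cP=\cP_C$.

Represent each $h\in H$ by an element $l_h$ with $(l_h,E_u)\geq0$ for all $u$. By (V2), the space $U_h=H^0(\tX\setminus E,\cL_t(-l_h))$ consists of holomorphic sections. Let $W_h\subset\cO_{C,q}$ be the space of their restrictions to $C$, in some local trivialization. It contains all germs of high order, by (V1) applied to $\cL_t(-l_h-l)\otimes\cO(-C)$ for a suitable cycle $l>0$. Let $\Sigma_h$ be the set of orders of its elements.

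The set $\Sigma_h$ is the same for all general $t$. Indeed, let $\beta$ be the blow--up of $k$ successive points along $C$, and let $F$ be the sum of the total transforms of the $k$ new curves. Then the number of elements of $\Sigma_h$ below $k$ is $\cod(\beta^*\cL_t(-l_h)\otimes\cO(-F))$, and Lemma \ref{lem:gen} applies. For general $t$ put
$$S(z)=\sum_{h\in H}z^{(l_h)_v}\sum_{k\in\Sigma_h}z^k.$$

\begin{lemma}\label{lem:S}
$S(z)\preceq(1-z^m)P_v(z)$.
\end{lemma}

\begin{proof}
Filter $U_h$ by the function $\ord_{E_v}+(l_h)_v$. The Poincar\'e series of $\bigoplus_hU_h$ is then $P_v$. Since $\cO(-C)=\cP(E_v^*)$, the kernel of $U_h\to W_h$ is
$$H^0\big(\tX\setminus E,\cL_{t+1}(-l_h+E_v^*)\big).$$
The parameter $t+1$ is general as well. So the sum of these kernels, with the induced filtration, has Poincar\'e series $z^mP_v$. Hence the quotient filtration $F^\bullet$ on $\bigoplus_hW_h$ has series $(1-z^m)P_v$.

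The series $S$ belongs to the filtration $O^\bullet$ given by $\ord_q+(l_h)_v$. Clearly $F^xW_h\subset O^xW_h$ for $x\in(l_h)_v+\Z$, with equality for $x\ll0$. Equality also holds for $x\gg0$. To see this, take the representative $l'$ in (\ref{eq:rep}) with $[l']=h$ and $l'_v=x$, and let $\cM=\cL_t(-l')$. An element of $O^xW_h$ is a holomorphic section of $\cM|_C$. By Lemma \ref{lem:van}, $H^1(\cM(-Z)\otimes\cO(-C))=0$ for an effective cycle $Z$ disjoint from $C$. So the section extends to a section of $\cM$ on $\tX$.

Consequently
$$(1-z^m)P_v-S=(z^{-1}-1)\sum_{h,x}\dim(O^xW_h/F^xW_h)\,z^x=c\,\ep+O(\ep^2),$$
with $c\geq0$. Since $S=|H|/\ep+O(1)$, the lemma follows.
\end{proof}

\section{The comparison theorem}

\subsection{Comparison of the series}

\begin{theorem}\label{th:comp}
For every $\tX$, every vertex $v$, every $\cL\in\Pic^0(\tX)$ and every $\cP$ admissible at $v$, one has $P_v\preceq Z_v$.
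\end{theorem}

\begin{proof}
We use induction on $|\cV|$. The argument includes the initial case $\delta=0$.

Fix a general $t$ and an element $\mathbf h\in\prod_iH_i$, and put $\cM=\cL_t(-l_{\mathbf h})$. Then
$$\cM\otimes\cN^j=\cL_{t-j}(-l_{\mathbf h}-jE_v^*).$$
The parameter $t-j$ is general, so it can be used to compute $p(l_{\mathbf h}+jE_v^*)$. This coefficient is therefore the dimension of the image of
\begin{equation}\label{eq:im}
H^0(\tX,\cM\otimes\cN^j)\to H^0(E_v,\cM\otimes\cN^j).
\end{equation}

Choose a coordinate $u$ on $E_v$ which is finite at all the $q_i$. Identify $\cM|_{E_v}$ with $\cO$, and $\cN|_{E_v}$ with $\cO(\infty)$. The target of (\ref{eq:im}) becomes the space of polynomials of degree $\leq j$; it is zero for $j<0$. Let $W_i\subset\cO_{q_i}$ be the space of restrictions to $C_i$ of the elements of $H^0(\tX_i,\cM)$. Let $\eta_i$ be the restriction to $C_i$ of a nowhere vanishing section of $\cN|_{\tX_i}$. These data define spaces $F_j$ as in Section \ref{s:Pl}. By construction, $F_j$ consists of those sections on $E_v$ whose germ at each $q_i$ extends to $\tX_i$.

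The image of (\ref{eq:im}) is thus contained in $F_j$. For $j\gg0$ it equals $F_j$. Indeed, the obstruction to extending an element of $F_j$ lies in $H^1(\tX,\cM\otimes\cN^j(-E_v))$ and restricts to zero on every $\tX_i$, so it vanishes by Lemma \ref{lem:van}.

By (\ref{eq:res}), $\cM|_{\tX_i}=\cL|_{\tX_i}\otimes\cP_i^{\,mt+x(l_{\mathbf h})}(-l_{h_i})$, and the exponent here is general. So the set of orders of $W_i$ is the set $\Sigma_{h_i}$ which \ref{ss:S} attaches to $(\tX_i,C_i)$. In particular, it does not depend on the other entries of $\mathbf h$. With $y=z^m$, Proposition \ref{pr:Pl} gives
$$\sum_jp(l_{\mathbf h}+jE_v^*)\,y^j\ \preceq\ \sum_j\dim F_j\cdot y^j\ \preceq\ (1-y)^{\delta-2}\prod_i\sum_{k\in\Sigma_{h_i}}y^k.$$
Multiply by $\prod_iy^{(l_{h_i})_{w_i}}$ and sum over $\mathbf h$. By (\ref{eq:rep}), the result is
$$P_v(z)\preceq(1-y)^{\delta-2}\prod_iS_i(y).$$
Lemma \ref{lem:S} and the inductive hypothesis give
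$$S_i(y)\preceq(1-y^{m_i})P^i_{w_i}(y)\preceq(1-y^{m_i})Z^i_{w_i}(y).$$
Now (\ref{eq:Zrec}) finishes the proof.
\end{proof}

\subsection{Comparison of the defects}

\begin{theorem}\label{th:def}
In the situation of Theorem \ref{th:comp}:

(a) $\frd_{gen}\geq\sum_i\frd_{gen,i}\geq0$;

(b) if $\cL$ is trivial and $\cP$ is not, then $\frd_{gen}>0$.
\end{theorem}

\begin{proof}
The first inequality of (a) follows from Theorem \ref{th:comp} and Proposition \ref{pr:exp}. The second follows by induction.

We also prove (b) by induction. If some $\cP_i$ is nontrivial, then $\frd_{gen,i}>0$, and we conclude by (a). If every $\cP_i$ is trivial, then the trivial bundle is admissible at $v$, so (a) gives $\frd(\cO)\geq0$. It remains to show that $\frd_{gen}>\frd(\cO)$.

For general $t$, Lemma \ref{lem:gen} gives $A(\cP^t(-l'))\leq A(\cO(-l'))$ for every $l'$. We check that this is strict for $l'=0$. The bundle $\cP^t$ is trivial on $E$ but not on $\tX$, so all its sections vanish on $E$. Since $h^0(\cO_E)=1$ and $h^1(\cO_E)=0$,
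$$h^1(\cP^t)=h^1(\cP^t(-E))-1\leq h^1(\cO(-E))-1=h^1(\cO)-1.$$
By (V2), this says that $A(\cP^t)<A(\cO)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Choose a resolution on which the strict transform of $C$ meets only $E_v$, with intersection number $k>0$. Let $\cL$ be the $\Pic^0$--component of the class of $B$. By (\ref{eq:PC}), the $\Pic^0$--component of $B+nC$ is $\cL\otimes\cP_C^{-kn}$. Moreover, $C$ is $\Q$--Cartier exactly when $\cP_C$ is trivial. Now apply Lemma \ref{lem:gen} and Theorem \ref{th:def}.
\end{proof}

\section{Cyclic covers}

\subsection{The setup} Assume that $H=0$ and that $C$ is irreducible. Choose $\tX$ so that the strict transform, again denoted by $C$, is as in \ref{ss:S}. Put $\cP=\cP_C$. The normal crossing divisor $D=C+E_v^*$ satisfies $\cO(-D)=\cP$. Let $N=\prod_um_{uv}$ be the product of its multiplicities, and let $n\geq2$ be prime to $N$.

The root $\cP^{-1/n}$ of $\cO(D)$ defines a normal cyclic cover $\rho:Y\to\tX$, totally ramified along $D$. Contracting $\rho^{-1}(E)$ gives $X_n$. Denote its link by $M_n$. By \cite[\S3]{EV},
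$$\rho_*\cO_Y=\bigoplus_{k=0}^{n-1}\cP^{k/n}\big(\lfloor kE_v^*/n\rfloor\big).$$
Every summand has $\cod=0$, because $X_n$ is normal. The singularities of $Y$ are cyclic quotients, hence rational. Therefore
\begin{equation}\label{eq:pgn}
p_g(X_n)=\sum_{k=0}^{n-1}\Big(A(\cP^{k/n})-\frac{(K+2\{kD/n\})^2+s}{8}\Big).
\end{equation}
Here $s=|\cV|$, the braces denote the fractional part, and in intersection numbers $C$ stands for its class $-E_v^*$.

\subsection{Additivity of the defect}

\begin{proposition}\label{pr:cov}
$M_n$ is an integral homology sphere, and
$$\frd(X_n)=\sum_{k=0}^{n-1}\frd(\cP^{k/n}).$$
\end{proposition}

\begin{proof}
The divisor $D$ has $s$ double points. Over a double point with multiplicities $a,b$, the surface $Y$ has one singular point, of type $\frac1n(1,q)$ with $a+bq\equiv0\pmod n$ and $0<q<n$. It is resolved by the string $n/q=[b_1,\dots,b_r]$. If $qq'\equiv1\pmod n$ and $0<q'<n$, then the Dedekind sum satisfies (see \cite{HZ})
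\begin{equation}\label{eq:Ded}
12\,\mathbf s(q,n)=\textstyle\sum_i(b_i-3)+(q+q')/n.
\end{equation}
The resolution lowers the self--intersections of the two curves through the point by $q/n$ and $q'/n$. Let $\mathsf S$ be the sum of the $s$ Dedekind sums, and $\mathsf e=\sum_ue_u$.

The intersection matrix of the compact curves of $Y$ is that of $\tX$ divided by $n$. So the graph of $X_n$ is a tree of rational curves with determinant $n^{-s}\cdot n^s=1$. For the old vertices, the numbers $m_{uw}$ are multiplied by $n$. The string over $C\cap E_v$ is a new leg at $v$. The dual cycle of its end vertex is $1/n$ times the dual cycle of $v$, plus an orthogonal cycle supported on the leg. The square of the latter is $-q'/n$, if the leg is read starting from $v$.

Put $\Lambda=K+E+(1-1/n)C$, and apply (\ref{eq:lam}), (\ref{eq:K2}) and (\ref{eq:Ded}) to the new graph. The terms $q'/n$ of the leg cancel, and we obtain
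\begin{align*}
-24\lambda(M_n)&=\mathsf e/n+3s-12\mathsf S+n\textstyle\sum_u(\delta_u-2)m_{uu}+(n-1/n)m,\\
(K^2+|\cV|)(X_n)&=\mathsf e/n+3s-12\mathsf S+2+n\Lambda^2.
\end{align*}

Next let $\beta(j)=\{j/n\}-(n-1)/2n$ and $\xi_k=\beta(k)C+\sum_u\beta(km_{uv})E_u$. Then
$$K+2\{kD/n\}=\Lambda-E/n+2\xi_k,\qquad\textstyle\sum_k\xi_k=0.$$
For $a,b,q$ as above,
$$\sum_k\beta(ka)^2=\frac{n^2-1}{12n},\qquad\sum_k\beta(ka)\beta(kb)=\frac{n-1}{4n}-\mathbf s(q,n).$$
Using $C^2=-m$, $(\Lambda,E)=-1-1/n$ and $E^2=\mathsf e+2s-2$, we get
$$\sum_k(K+2\{kD/n\})^2=n\Lambda^2+2+\frac{\mathsf e}n+2s+\frac{n^2-1}{3n}(\mathsf e-m)-8\mathsf S.$$
Set $T=(1-n)s-4\mathsf S-\frac{n^2-1}{3n}(\mathsf e-m)$. The formulas above, with (\ref{eq:pgn}) and (\ref{eq:lam}), give
\begin{align*}
p_g(X_n)+(K^2+|\cV|)(X_n)/8&=\textstyle\sum_kA(\cP^{k/n})+T/8,\\
-\lambda(M_n)&=-n\lambda(M)+T/8.
\end{align*}
Subtracting the first identity from the second proves the claim.
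\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $C$ is principal, then $\cP$ is trivial. Each of the $n$ terms in Proposition \ref{pr:cov} equals $\frd(X)$, which is non--negative by Theorem \ref{th:def}(a). Otherwise $c=\frd_{gen}$ is a positive integer by Theorem \ref{th:def}(b). By Lemma \ref{lem:gen}, $\frd(\cP^t)=c$ outside a finite set of values of $t$, and this set does not depend on $n$. So the sum is $cn+O(1)$.
\end{proof}

\section{The Euler characteristic of lattice cohomology}

\subsection{Two known results} For $h\in H$ put
$$d_h=\max\{((K+2l')^2+|\cV|)/8\,:\,[l']=h\}.$$
By \cite{N11}, the Seiberg--Witten invariant is the normalized Euler characteristic of lattice cohomology. Summed over the $spin^c$--structures, this says that
\begin{equation}\label{eq:eu}
\sum_\sigma\sum_q(-1)^q\rank\mathbb H^q_{red}(M,\sigma)=-\lambda(M)-\sum_{h\in H}d_h.
\end{equation}

We also need the theorem of Winters \cite{Win}. Take a connected weighted graph of smooth curves, with positive multiplicities of greatest common divisor one. Assume that the resulting divisor is orthogonal to each of its components. Then it is a fibre of a map from a smooth complex surface to a curve.

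\subsection{Proof of Theorem \ref{C}} We first choose a convenient analytic structure on $\Gamma$. Fix $v$, and give the vertices the multiplicities of the cycle $|H|E_v^*$. Put $n_0=|H|m_{vv}$ and $n_1=|H|$. Define $b_i$ and $n_{i+1}$ by $n_{i+1}=b_in_i-n_{i-1}$ and $0\leq n_{i+1}<n_i$, until zero is reached. Attach to $v$ a string of rational curves with self--intersections $-b_i$ and multiplicities $n_i$, $i\geq1$. After division by the common divisor of the multiplicities, Winters' theorem realizes this configuration as a fibre.

Let $\tX$ be the germ along the curves of $\Gamma$, and let $C$ be the germ of the first curve of the string. Near $E$ the fibre is a multiple of $E_v^*+C$, so $\cP_C$ is trivial. By Theorem \ref{th:def}(a),
$$-\lambda(M)\geq\sum_{[l']\in H}A(\cO(-l')).$$
By (\ref{eq:A}), $A(\cO(-l'))\geq d_{[l']}$. Hence (\ref{eq:eu}) is non--negative.

Suppose that $\Gamma$ is not rational, so that $p_g>0$, and let $l\in L$. If $l\not\leq0$, the constant function shows that $\cod(\cO(-l))\geq1$. If $l\leq0$, then (V3) shows that $h^1(\cO(-l))\geq p_g\geq1$. Thus $A(\cO)\geq d_0+1$, and (\ref{eq:eu}) is positive. If $\Gamma$ is rational, then $\mathbb H^*_{red}=0$ by \cite{N08}.

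The last sentence of the theorem follows from Zemke's isomorphism between lattice homology and $HF^-$ over $\Z/2$, which respects the relative gradings \cite{Ze}.\qed

\section{Equality beyond splice type}

\subsection{The construction} Let $r\geq3$ be odd. The dihedral group $\mathcal G$ of order $2r$ acts on $\C^2$ by the rotations $(z,w)\mapsto(\zeta z,\zeta^{-1}w)$, $\zeta^r=1$, and by the reflection $z\leftrightarrow w$. Blow up the origin. The $r$ mirrors meet the exceptional line in points $q_1,\dots,q_r$, which the rotations permute simply transitively. Near the point $q_1$ on the mirror $z=w$, use the coordinates $y=z+w$ and $u=(z-w)/(z+w)$. The reflection acts by $u\mapsto-u$.

Now take the cusp $\eta^2=\xi^3$ in $\C^2$, with the involution $\eta\mapsto-\eta$. Along the punctured cusp, $u=\eta/\xi$ and $y=\eta^2-\xi^3$ are coordinates. Use them to replace a neighbourhood of $q_1$ by a neighbourhood of the cusp, and repeat this equivariantly at every $q_i$. We obtain a smooth surface germ $Y$ with a $\mathcal G$--action, along a rational curve $D$ with $r$ ordinary cusps and $D^2=-1$. Let $X$ be the contraction of $D$.

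The good resolution graph of $X$ has a central vertex of weight $-6r-1$. It is joined to $r$ vertices of weight $-1$, each of which carries two end vertices, of weights $-2$ and $-3$. Hence $H=0$, and (\ref{eq:lam}) gives $\lambda(M)=-r$. On $Y$ the canonical class is $-(2r-1)D$, so $-(K^2+|\cV|)/8=\binom r2$. All the splice weights at the central node equal $1$, which is not in the semigroup $\langle2,3\rangle$. So the semigroup condition fails, as it does in the examples with at least three cusps in \cite{LMN}.

\subsection{Proof of Theorem \ref{D}} It remains to show that $X$ is Gorenstein with $p_g=\binom r2+r$. For $j\geq0$, the normalization of $D$ gives an equivariant exact sequence
$$0\to H^0(\cO_D(-jD))\to\C[z,w]_j\to R\to H^1(\cO_D(-jD))\to0.$$
Here $R$ records the coefficient of $uy^j$ at each cusp. It contains each character of the rotation group once, and its rotation invariant line is the sign representation of $\mathcal G$. Since $z^aw^b=2^{-j}y^j(1+(a-b)u+\cdots)$, the image of $z^aw^b$ has character $a-b$ modulo $r$, and it is nonzero exactly when $a\neq b$. Inspecting the monomials of degree $j$, we find the following.

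(i) Nontrivial rotation characters occur in $H^1$ only for $j\leq r-2$, and in $H^0$ only for $j\geq r$.

(ii) The sign representation occurs in $H^1$ only for $j<2r$, and in $H^0$ only for $j\geq3r$.

(iii) The trivial representation never occurs in $H^1$.

(iv) $h^1(\cO_D(-jD))=\max(0,r-1-j)+a_j$, where $a_j=1$ for $j=0,2,\dots,2r-2$, and $a_j=0$ otherwise.

Every irreducible constituent of $H^1(\cO_Y(-kD))$ occurs in $H^1(\cO_D(-jD))$ for some $j\geq k$. So, by (i)--(iii), all the connecting maps
$$H^0(\cO_D(-jD))\to H^1(\cO_Y(-(j+1)D))$$
vanish. By (iv), $p_g=\sum_jh^1(\cO_D(-jD))=\binom r2+r$.

Finally, $\omega_Y((2r-1)D)$ is a $\mathcal G$--invariant element of $\Pic^0(Y)=H^1(\cO_Y)$. It is trivial by (iii), so $X$ is Gorenstein.\qed

\end{document}
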